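\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[The singular set for two convex targets]
{A short proof of the $C^{2,\alpha}$ regularity of the singular set
for two convex targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen and Liu that the singular set of an optimal transport onto two separated convex domains is a $C^{2,\alpha}$ hypersurface. The proof rests on the observation that each side of the singular set contains a convex set which fills almost all of every small section of the potential. It uses no blow-up, no centred sections and no earlier boundary regularity theorem. The source is an arbitrary bounded domain, and the two targets need only be convex and $C^{1,\alpha}$.
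\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be a bounded domain and let $\Omega^*=\Omega_1^*\cup\Omega_2^*$, where $\Omega_1^*,\Omega_2^*$ are bounded convex domains separated by a hyperplane. As in \cite{CL}, the separation is strict: $\dist(\Omega_1^*,\Omega_2^*)>0$. Consider probability densities $f$ on $\Omega$ and $g$ on $\Omega^*$, with $\frac1\lambda<f,g<\lambda$ on these sets. Brenier's theorem \cite{Br} provides a convex function $u$ on $\R^n$ such that $(Du)_\sharp f=g$. Put
\begin{equation}\label{dual}
v(y)=\sup_{x\in\Omega}\{x\cdot y-u(x)\},\qquad
u_i(x)=\sup_{y\in\Omega_i^*}\{x\cdot y-v(y)\},\quad i=1,2.
\end{equation}
Then $u=\max\{u_1,u_2\}$ in $\Omega$, and $\Omega$ splits into
\[
\Omega_1=\Omega\cap\{u_1>u_2\},\qquad
\Omega_2=\Omega\cap\{u_2>u_1\},\qquad
\F=\Omega\cap\{u_1=u_2\}.
\]
The part $\Omega_i$ is transported to $\Omega_i^*$, and $\F$ is the singular set of $u$.

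The Lipschitz regularity of $\F$, and its $C^{1,\beta}$ regularity under convexity assumptions on $\Omega$, go back to \cite{KM,CL1}. Chen and Liu \cite{CL} removed the convexity of $\Omega$. Their main result \cite[Theorem 1.2]{CL} is the following theorem in the case where the $\Omega_i^*$ are $C^2$ and uniformly convex.

\begin{theorem}\label{main}
In the above setting, suppose that $f\in C^\alpha_{\rm loc}(\Omega)$, $g\in C^\alpha(\overline{\Omega^*})$ and $\partial\Omega_1^*,\partial\Omega_2^*\in C^{1,\alpha}$, where $\alpha\in(0,1)$. Then $u_i\in C^{2,\alpha}_{\rm loc}(\Omega\cap\overline{\Omega_i})$ for $i=1,2$, and $\F$ is locally a $C^{2,\alpha}$ hypersurface.
\end{theorem}

As in the boundary theory for convex domains \cite{C96,CLW1} and in partial transport \cite{CLW3}, the main difficulty is obliqueness.

\begin{proposition}\label{oblique}
Under the hypotheses of Theorem \ref{main}, let $a\in\F$ and $i\in\{1,2\}$. Then the unit inner normal $\nu$ of $\Omega_i$ at $a$ and the unit inner normal $\nu^*$ of $\Omega_i^*$ at $Du_i(a)$ satisfy $\nu\cdot\nu^*>0$.
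\end{proposition}

In \cite{CL} this is proved by excluding three configurations of normals, two of them by a double blow-up that leads to a non-existence argument from \cite{CLW3}. A different tool has since become available. Collins and Tong \cite{CT} found a monotonicity formula for transport between convex domains, related to one of Yuan \cite{Y}, and used it to prove $C^{1,1-\epsilon}$ estimates and obliqueness. Chen, Li and Wang \cite{CLiW} showed that the errors in this formula need only be small on average over the scales. They also pointed out that their methods allow the hypotheses of \cite{CL} to be relaxed to those of Theorem \ref{main}, so we claim no novelty for the statement. Chen, Li, Li, Liu and Wu \cite{CLLLW} localised the formula at a singular point, for polyhedral targets, by means of a cut-off and smooth approximation. These three works all use centred sections and an analysis of blow-up limits.

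Our proof takes the monotonicity computation from \cite{CT} and the averaging over scales from \cite{CLiW}. It is shorter for three reasons.

\begin{enumerate}
\item If $\ell$ is a supporting function of $u_1$ at $a\in\F$, then the set $\{u_2<\ell\}$ is convex, and near $a$ it is contained in $\Omega_1$. It misses only a negligible part of each small section. We therefore integrate along rays in this set, and no boundary term on $\F$, cut-off or approximation occurs.
\item The only preliminary regularity needed at $\F$ is differentiability and strict convexity. Both follow by comparing the volumes of two sections. This replaces the localisation and $C^{1,\beta}$ theory of \cite[Section 3]{CL}.
\item The defect in the monotonicity formula controls the least width of the sections directly, through Chebyshev's inequality. This gives the $C^{1,1-\epsilon}$ estimate without passing to a limit problem, and Proposition \ref{oblique} follows in a few lines, with no cases.
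\end{enumerate}

Several smaller devices are also borrowed. Contracting towards an interior point, to make up for the non-convexity of $\Omega$, comes from \cite{C92,FK}. Comparisons between sections and dual sections are standard, see \cite{JS}. A counterpart of Lemma \ref{thin}, a count of disjoint translates, and the vector field behind \eqref{ray} appear in \cite[Sections 3 and 4]{CLLLW}. The last step is a version of the reflection and perturbation method of \cite{CLW1,CLW3}, with an iteration as in \cite{JW}. All of these are proved here in the form needed. The only regularity results we quote are classical interior ones.

Section \ref{S2} fixes notation and states those results. Section \ref{S3} shows that $\F$ is $C^1$. Proposition \ref{oblique} is proved in Section \ref{S4}, and Theorem \ref{main} in Section \ref{S5}.

\section{Preliminaries}\label{S2}

\subsection{Classical results}
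Besides John's lemma, the comparison principle for Monge--Amp\`ere measures and the interior Schauder estimates, we use the following facts; see \cite{Fi}.

\begin{enumerate}
\item[(I)] (\cite{C92}, see also \cite[Theorem 3.3]{DF}.) Let $X,Y$ be bounded open sets with $Y$ convex. Suppose that they carry locally $C^\alpha$ densities $f,g$ bounded between positive constants, and that $w$ is convex with $(Dw)_\sharp f=g$. Then $w\in C^{2,\alpha}_{\rm loc}(X)$, $Dw(X)\subset Y$, and $\det D^2w=f/g(Dw)$ in $X$.

\item[(II)] (\cite{C90,C91}.) Let $U$ be convex with $B_c\subset U\subset B_1$. Let $\phi$ be a convex solution of $\det D^2\phi=F$ in $U$, $\phi=0$ on $\partial U$, where $c\le F\le 1/c$. Then $\|\phi\|_{C^{1,\beta}(B_{c/2})}\le C$, with $\beta>0$ and $C$ depending on $n,c$. For $\gamma\in(0,1)$, the norm $\|\phi\|_{C^{2,\gamma}(B_{c/2})}$ is bounded in terms of $n,c,\gamma$ and $\|F\|_{C^\gamma(U)}$.

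\item[(III)] In a bounded open convex set $U$, the problem $\det D^2V=1$, $V|_{\partial U}=0$ has a unique convex solution $V\in C(\overline U)\cap C^\infty(U)$. Suppose that $0\in U$, $V\ge-2r^2$ and $V(0)\le-r^2/2$, and let $T=r^{-1}(D^2V(0))^{1/2}$. Then $B_c\subset TU\subset B_C$ and $\|r^{-2}V\circ T^{-1}\|_{C^4(B_c)}\le C$, with $c,C$ depending only on $n$.
\end{enumerate}

Statement (III) is the affine invariant form of Pogorelov's interior estimates. Indeed, scale to $r=1$ and make $U$ comparable to a ball by a unimodular map. The radius is comparable to $1$ by comparison with paraboloids, and $\dist(0,\partial U)\ge c$ by Alexandrov's estimate. The interior estimates then bound the derivatives of $V$ near $0$, and hence $T$ and $T^{-1}$.

\begin{lemma}\label{slab}
Let $Q$ be a bounded open convex set, $\xi\ne0$, and $I$ an interval. Then
\[
|\{z\in Q:\xi\cdot z\in I\}|\le\frac{n|I|}{\osc_Q(\xi\cdot z)}\,|Q|.
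\]
\end{lemma}

\begin{proof}
Assume $|\xi|=1$. Consider a slice of $Q$ orthogonal to $\xi$, of area $m$. The two cones over it, with vertices at a maximum and a minimum point of $\xi\cdot z$ in $\overline Q$, have total volume $\frac mn\osc_Q(\xi\cdot z)\le|Q|$. Now integrate over $I$.
\end{proof}

\subsection{The two potentials}
The hypotheses of Theorem \ref{main} are assumed from now on. Fix a vector $e$ such that
\begin{equation}\label{sep}
(y_1-y_2)\cdot e\ge1\qquad\text{for all }y_1\in\overline{\Omega_1^*},\ y_2\in\overline{\Omega_2^*}.
\end{equation}
By \eqref{dual}, $u_i\le u$ in $\Omega$, with equality wherever $Du\in\Omega_i^*$. Hence $u=\max\{u_1,u_2\}$ almost everywhere, and so everywhere, in $\Omega$. All subgradients of $u_i$ lie in $\overline{\Omega_i^*}$, so $u_1-u_2$ grows at rate at least $1$ along $e$. It follows that $\F$ is locally a Lipschitz graph, that $\Omega\cap\overline{\Omega_i}=\Omega_i\cup\F$, and that $(Du_i)_\sharp(f\chi_{\Omega_i})=g\chi_{\Omega_i^*}$.

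The two indices play symmetric roles, so we study $u_1$ and write
\[
w=u_1,\qquad X=\Omega_1,\qquad Y=\Omega_1^*,\qquad F=f/g(Dw).
\]
By (I), $D^2w>0$ in $X$. Since $w$ is convex on $\R^n$, the map $Dw$ is a $C^1$ diffeomorphism of $X$ onto an open subset of $Y$ of full measure. Its inverse is $Dv$, and its Jacobian $F$ lies between $\lambda^{-2}$ and $\lambda^2$.

For $x\in\R^n$ and $y\in\overline Y$, let
\[
G(x,y)=w(x)+v(y)-x\cdot y\ge0.
\]
This function is convex in each variable, and it vanishes exactly when $y\in\partial w(x)$. In that case we call $(x,y)$ a \emph{contact pair}. For a contact pair $(a,b)$ and $0<h\le1$, define
\begin{gather*}
S_h(b)=\{x\in X:G(x,b)<h\},\qquad S_h^*(a)=\{y\in Y:G(a,y)<h\},\\
\psi(x)=(x-a)\cdot(Dw(x)-b),\qquad D_h=\{x\in X:\psi(x)<h\}.
\end{gather*}
The set $S_h^*(a)$ is convex. Note that $S_h(b)$ does not depend on $a$, and $S_h^*(a)$ does not depend on $b$.

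To \emph{normalise at $(a,b)$}, we subtract $w(a)+b\cdot(x-a)$ from $u,u_1,u_2$, and translate the source by $-a$ and the target by $-b$. This preserves $G$ and \eqref{sep}. Afterwards $a=b=0$, $w(0)=v(0)=0$, $w\ge0$ in $\R^n$, and $v\ge0$ in $\overline Y$. We then write $S_h,S_h^*$ for $S_h(0),S_h^*(0)$.

Positive constants $c,C$, and those implicit in $\approx$, never depend on $h$.

\section{$C^1$ regularity of $\F$}\label{S3}

Suppose that we have normalised at a contact pair with $a\in X\cup\F$, and let $B_{r_0}\subset\Omega$. Define the convex sets
\[
P=B_{r_0}\cap\{u_2<0\},\qquad P_h=P\cap\{w<h\}.
\]
Since $w\ge0$, we have $P\subset X$. Since $u_2(0)\le0$, we have $tP\subset P$ for $0<t\le1$. Finally, \eqref{sep} with $y_1=0$ shows that $u_2$ decreases at rate at least $1$ along $e$. As $u_2<w$ in $X$, this gives
\begin{equation}\label{shift}
u_2(x+se)<0\qquad\text{for }x\in S_h,\ s\ge h.
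\end{equation}

\begin{lemma}\label{volumes}
For every contact pair $(a,b)$ we have $|S_h^*(a)|\approx|D_h|\le|S_h(b)|$. If $a\in X\cup\F$, then after normalisation there is $\tau>0$, depending only on $r_0$, $e$ and the domains, such that
\begin{equation}\label{core}
\tau(S_h+he)\subset P_h,\qquad \tfrac12P_h\subset D_h.
\end{equation}
In this case $|S_h|\approx|P_h|\approx|D_h|\approx|S_h^*|$.
\end{lemma}

\begin{proof}
Normalise, and let $x\in X$, $y=Dw(x)$. Then $\psi=x\cdot y=w(x)+v(y)$, so $D_h\subset S_h$ and $Dw(D_h)\subset S_h^*$. By convexity,
\begin{equation}\label{double}
\psi\le w(2x),\qquad\text{and}\qquad\psi\le v(2y)\ \text{ if }2y\in Y.
\end{equation}
The second inequality shows that $Dw(D_h)$ contains almost all of $\frac12S_h^*$, which proves the first assertion. The first inequality gives $\frac12P_h\subset D_h$. On $S_h+he$ we have $u_2<0$, $w\le Ch$ and $|x|\le C$. Contracting towards the origin gives the remaining inclusion.
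\end{proof}

\begin{proposition}\label{strict}
Let $a\in X\cup\F$. Then
\begin{enumerate}
\item[(i)] $w$, as a function on $\R^n$, is differentiable at $a$;
\item[(ii)] if $x\in\overline X$ and $G(x,Dw(a))=0$, then $x=a$.
\end{enumerate}
\end{proposition}

\begin{proof}
If either statement fails, there is a segment of contact pairs. We show that the section at an inner point of the segment is much smaller than the section at an end point, in conflict with Lemma \ref{volumes}.

(i) Suppose that $\partial w(a)$ is not a point. Choose $\zeta$ so close to $e$ that \eqref{sep} holds for $\zeta$ with $\frac12$ in place of $1$, and so that $\zeta\cdot y$ is not constant on $\partial w(a)$. Let $b$ maximise $\zeta\cdot y$ on $\partial w(a)$, and normalise at $(a,b)$. Then $t\zeta\in P$ and $w(t\zeta)=o(t)$ as $t\to0^+$. Also, there is $p$ with $2p\in\partial w(0)$ and $p\cdot\zeta\ne0$. For any $N>0$, the point $Nh\zeta$ lies in $P_h$ when $h$ is small. Hence
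\begin{equation}\label{wide}
h^{-1}\osc_{P_h}(p\cdot x)\to\infty\qquad\text{as }h\to0.
\end{equation}
Now $(0,p)$ is a contact pair, and $w(x)\ge\max\{0,2p\cdot x\}$. Therefore
\[
G(x,p)=w(x)-p\cdot x\ge\max\{\tfrac12w(x),|p\cdot x|\},
\]
so that $S_{h/2}(p)\subset S_h\cap\{|p\cdot x|<h\}$. By \eqref{core}, $\tau(S_{h/2}(p)+he)$ is a subset of $P_h$ on which $p\cdot x$ oscillates by at most $2\tau h$. Lemma \ref{slab} and \eqref{wide} give $|S_{h/2}(p)|=o(|P_h|)$. But Lemma \ref{volumes}, applied at $(0,0)$ and at $(0,p)$, gives
\[
|P_h|\le C|S_h^*(0)|\le C|S_{h/2}^*(0)|\le C|S_{h/2}(p)|,
\]
a contradiction.

(ii) Let $b=Dw(a)$ and suppose that $x\ne a$. Then $G(\cdot,b)=0$ on $[a,x]$. On this segment $w$ is affine, so $u_2-w$ is convex. It is nonpositive at both ends, and hence throughout. Thus the points of the segment near $a$ belong to $X\cup\F$. Normalise at $(a',b)$, where $a'$ is such a point in the open segment.

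Now $w=0$ on a segment with $0$ in its interior. It cannot vanish on the whole line, because $w(z)\ge z\cdot y-v(y)$ for all $y$ in the open set $Y$. So there are $\xi\ne0$ and $\sigma\in(0,1]$ with
\[
w(-\sigma\xi)=w(\xi)=0,\qquad w(t\xi)>0\ \text{ for }t>1.
\]
Then $(\xi,0)$ is a contact pair, and $G(\xi,y)=v(y)-\xi\cdot y$. Given $N>0$, the inequality $w((1+\frac1N)\xi)>0$ and \eqref{dual} provide $y\in Y$ with $0\le G(\xi,y)<\xi\cdot y/N$. By convexity, $Nhy/(\xi\cdot y)\in S_h^*(\xi)$ for small $h$. As $0$ lies in the closure of $S_h^*(\xi)$, we obtain
\[
h^{-1}\osc_{S_h^*(\xi)}(\xi\cdot y)\to\infty\qquad\text{as }h\to0.
\]
On the other hand, $v(y)\ge\sigma|\xi\cdot y|$ in $Y$, so $S^*_{\sigma h/2}(0)\subset S_h^*(\xi)\cap\{|\xi\cdot y|<h\}$. Lemma \ref{slab} gives $|S^*_{\sigma h/2}(0)|=o(|S_h^*(\xi)|)$. But Lemma \ref{volumes}, applied at $(\xi,0)$ and at $(0,0)$, gives
\[
|S_h^*(\xi)|\le C|S_h(0)|\le C|S_h^*(0)|\le C(2/\sigma)^n|S^*_{\sigma h/2}(0)|,
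\]
again a contradiction.
\end{proof}

\begin{corollary}\label{homeo}
The map $Dw$ is a homeomorphism of $X\cup\F$ onto a relatively open subset of $\overline Y$, and $Dw(\F)\subset\partial Y$. The hypersurface $\F$ is $C^1$, and its unit normal pointing into $X$ is
\begin{equation}\label{normal}
\nu=\frac{Du_1-Du_2}{|Du_1-Du_2|}.
\end{equation}
\end{corollary}

\begin{proof}
The gradient of a convex function is continuous on the set where it exists. So $Dw$ is continuous on $X\cup\F$ by (i), and it is injective by (ii). Let $y_k\in\overline Y$ converge to $Dw(a)$, where $a\in X\cup\F$. Since $Dw(X)$ is dense in $\overline Y$, there are $x_k\in\overline X$ with $G(x_k,y_k)=0$. By (ii), $x_k\to a$. Hence $x_k\in X\cup\F$ and $y_k=Dw(x_k)$ for large $k$. This proves the first assertion.

If $Dw(a)\in Y$, invariance of domain applied to $(Dw)^{-1}$ shows that $X\cup\F$ contains a ball around $a$, so $a\notin\F$. Finally, $u_1-u_2$ vanishes on the Lipschitz graph $\F$ and is differentiable at each of its points. Its gradient is continuous along $\F$ and satisfies $D(u_1-u_2)\cdot e\ge1$. This gives the last assertion.
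\end{proof}

\section{Obliqueness}\label{S4}

Fix a compact set $K\subset\F$ and let $r_0=\frac12\dist(K,\partial\Omega)$. We normalise at $(a,Dw(a))$, where $a\in K$. From now on \emph{all constants and all $o(\cdot)$ terms are uniform in $a\in K$}.

Proposition \ref{strict}, the continuity of $G$ and $Dw$, and the compactness of $K,\overline X,\overline Y$ give
\begin{equation}\label{shrink}
\sup\{|x|:x\in\overline X,\ w(x)\le h\}+\sup\{|y|:y\in\overline Y,\ v(y)\le h\}=o(1)
\end{equation}
as $h\to0$. If $y\in\partial w(x)$, then $w(x)+v(y)=x\cdot y\le C|x|$. So $|y|=o(1)$ as $x\to0$, and consequently $w(x)=o(|x|)$.

By \eqref{shrink} and Corollary \ref{homeo}, there is $h_0\in(0,1)$ such that $S_{h_0}\subset B_{r_0}$ and $S_{h_0}^*\subset Dw(X)$. In particular, $v\in C^2(S^*_{h_0})$. We always take $h\le h_0$, and we regard functions of $x\in X$ also as functions of $y=Dw(x)$. Since $w$ and $v$ are Lipschitz, $P_h\supset chB_c(e)$ and $S_h^*\supset chY$. Thus each of these sets contains a ball of radius comparable to $h$.

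We also have the usual volume bound
\begin{equation}\label{upper}
|P_h|\approx|S_h^*|\le Ch^{n/2}.
\end{equation}
To see this, take a closed ellipsoid $E\subset S_h^*$ with $|S_h^*|\le C|E|$. Let $q$ be the quadratic polynomial that equals $h$ on $\partial E$ and $0$ at the centre. Then $v-q$ has an interior maximum in $E$, and there $\lambda^{-2}\le\det D^2v\le\det D^2q=Ch^n|E|^{-2}$.

\begin{lemma}\label{thin}
$|S_h\setminus P|=o(|P_h|)$ as $h\to0$.
\end{lemma}

\begin{proof}
Fix an integer $N$ and let $Z=S_h\setminus P$. Since $u_2\ge0$ on $Z$, \eqref{shift} shows that the sets $Z+jhe$, $1\le j\le N$, are disjoint and lie in $\{u_2<0\}$. For small $h$ we have $jhe\in B_{r_0}$ and $w(jhe)\le h$ for these $j$. By convexity, $\frac12(Z+jhe)\subset P_h$. Hence $N|Z|\le2^n|P_h|$.
\end{proof}

\subsection{Almost monotonicity}
For $x\in X$ and $y=Dw(x)$, put
\[
A=x\cdot D^2w(x)\,x,\qquad A^*=y\cdot(D^2w(x))^{-1}y,\qquad
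\kappa=\big(\psi-\min\{A,A^*\}\big)_+ .
\]
Differentiating $\psi=x\cdot y$ in either variable gives
\begin{equation}\label{radial}
x\cdot D_x\psi=\psi+A,\qquad y\cdot D_y\psi=\psi+A^*.
\end{equation}
Both expressions are at least $2\psi-\kappa$. So $\kappa$ measures how far $\psi$ falls short of quadratic growth along rays.

By the Cauchy--Schwarz inequality, $AA^*\ge\psi^2$. With $m=\min\{A,A^*\}$ this gives $A+A^*\ge m+\psi^2/m=2\psi+(\psi-m)^2/m$. In $D_h$ we have $m<\psi<h$ wherever $\kappa>0$. Hence
\begin{equation}\label{cs}
A+A^*\ge2\psi+\kappa^2/h\qquad\text{in }D_h.
\end{equation}
Define
\[
M(h)=\int_X(h-\psi)_+\,dx=\int_0^h|D_s|\,ds,\qquad
\mathcal E(h)=\frac1{4hM(h)}\int_{D_h}\kappa^2\,dx.
\]
By Lemma \ref{volumes}, $|D_{h/2}|\approx|D_h|$, and so $M(h)\approx h|D_h|$.

\begin{lemma}\label{mono}
$\displaystyle\int_h^{h_0}\mathcal E(s)\,\frac{ds}s=o(|\log h|)$ as $h\to0$.
\end{lemma}

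\begin{proof}
Let $O$ be either $P$, with the variable $z=x$, or $S_h^*$, with the variable $z=y$. By \eqref{radial}, $\psi$ increases along rays in $O$. So a ray from $0$ meets $O\cap\{\psi<h\}$ in an interval $0<r<R$, possibly empty. Integrating by parts and discarding the end point term, which is nonpositive, we get
\[
\int_0^Rr^n\partial_r\psi\,dr\le n\int_0^R(h-\psi)r^{n-1}\,dr.
\]
Integration over the directions yields
\begin{equation}\label{ray}
\int_{O\cap\{\psi<h\}}z\cdot D_z\psi\,dz\le n\int_O(h-\psi)_+\,dz.
\end{equation}
In the second case $O\cap\{\psi<h\}=Dw(D_h)$ and $dy=F\,dx$. By \eqref{shrink}, $F=F(0)+o(1)$ in $D_h$. As the integrands are nonnegative, the two cases of \eqref{ray} give
\[
\int_{D_h\cap P}(\psi+A)\,dx\le nM(h),\qquad
\int_{D_h}(\psi+A^*)\,dx\le(n+o(1))M(h).
\]
We add these inequalities and use \eqref{cs} in $D_h\cap P$. In $D_h\setminus P$ we have $4\psi+\kappa^2/h\le5h$, and $h|D_h\setminus P|=o(M(h))$ by Lemma \ref{thin}. The result is
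\[
\int_{D_h}\Big(4\psi+\frac{\kappa^2}h\Big)\,dx\le(2n+o(1))M(h).
\]
The function $M$ is Lipschitz, and $\int_{D_h}\psi\,dx=hM'(h)-M(h)$ for almost every $h$. Therefore
\[
\mathcal E(h)\le-h\frac d{dh}\log\frac{M(h)}{h^{n/2+1}}+o(1).
\]
Integrate against $dh/h$. The lemma follows because $M(h_0)\ge c$, while $M(h)\le Ch^{n/2+1}$ by \eqref{upper}.
\end{proof}

\subsection{The $C^{1,1-\epsilon}$ estimate}

\begin{lemma}\label{growth}
For each $\epsilon\in(0,1)$ there are $c_\epsilon,C_\epsilon>0$ such that
\begin{align}
&w(x)\ge c_\epsilon|x|^{2+\epsilon}&&\text{for }x\in\overline X,\label{low}\\
&w(x)\le C_\epsilon|x|^{2-\epsilon},\quad|y|\le C_\epsilon|x|^{1-\epsilon}
&&\text{for }x\in\R^n,\ y\in\partial w(x).\label{up}
\end{align}
\end{lemma}

\begin{proof}
Let $(Q_h,\phi,z)$ stand for either $(P_h,w,x)$ or $(S_h^*,v,y)$. Let $\omega(h)$ be the least width of a slab containing the convex set $Q_h$. Fix $\sigma>0$. Choose $t\in(0,\frac12)$ so small that $\theta=2t^2$ satisfies $t/(4n)\ge\theta^{1/2+\sigma}$. We claim that there is $c_\sigma>0$ such that
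\begin{equation}\label{good}
\mathcal E(h)\le c_\sigma\quad\Longrightarrow\quad\omega(\theta h)\ge\theta^{1/2+\sigma}\omega(h).
\end{equation}

Let $z\in\frac12Q_h$, so that $\psi(z)<h$ by \eqref{double}. By \eqref{radial}, $\frac d{ds}\big(s^{-2}\psi(sz)\big)\ge-s^{-3}\kappa(sz)$ for $0<s\le1$. Hence
\[
\phi(tz)\le\psi(tz)<t^2\big(h+J(z)\big),\qquad J(z):=\int_t^1s^{-3}\kappa(sz)\,ds.
\]
By Fubini's theorem, the Cauchy--Schwarz inequality and Lemma \ref{volumes},
\[
\int_{\frac12Q_h}J\,dz\le t^{-n-3}\int_{\frac12Q_h}\kappa\,dz
\le Ct^{-n-3}\int_{D_h}\kappa\,dx\le Ct^{-n-3}\,h|Q_h|\,\mathcal E(h)^{1/2}.
\]
If $c_\sigma$ is small, it follows that $J\le h$ on at least half of $\frac12Q_h$ in measure. These points belong to $t^{-1}Q_{\theta h}$, and so to a slab of width $\omega(\theta h)/t$. Lemma \ref{slab}, applied to $\frac12Q_h$, gives $\omega(\theta h)\ge t\omega(h)/(4n)$. This proves \eqref{good}.

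For every $h$, convexity gives $\theta Q_h\subset Q_{\theta h}$, and so $\omega(\theta h)\ge\theta\omega(h)$. Together with \eqref{good}, this shows that for all $s\le h_0$,
\[
\frac{\log\omega(s)-\log\omega(\theta s)}{|\log\theta|}\le\frac12+\sigma+\frac{\mathcal E(s)}{c_\sigma}.
\]
Integrate over $(h,h_0)$ against $ds/s$. Since $\omega$ is nondecreasing, the left side gives
\[
\frac1{|\log\theta|}\Big(\int_{\theta h_0}^{h_0}-\int_{\theta h}^h\Big)\log\omega(s)\,\frac{ds}s
\ge\log\omega(\theta h_0)-\log\omega(h).
\]
By Lemma \ref{mono}, we conclude that $\omega(h)\ge C_\sigma^{-1}h^{1/2+2\sigma}$.

John's lemma and \eqref{upper} now yield
\[
\diam Q_h\le C|Q_h|\,\omega(h)^{1-n}\le C_\sigma h^{1/2-2(n-1)\sigma}.
\]
Recall that $0\in\overline{Q_h}$ and $S_h\subset\tau^{-1}P_h-he$. Taking $\sigma$ small, we obtain \eqref{low}, and also $v(y)\ge c_\epsilon|y|^{2+\epsilon}$ in $\overline Y$. (Where $w$ or $v$ is at least $h_0$, these bounds hold because the domains are bounded.) By \eqref{dual},
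\[
w(x)\le\sup_{y\in\R^n}\{x\cdot y-c_\epsilon|y|^{2+\epsilon}\}
=C_\epsilon|x|^{2-\frac\epsilon{1+\epsilon}}.
\]
This gives the first bound in \eqref{up} for $|x|\le1$, and for $|x|\ge1$ it holds because $w$ is Lipschitz. The second bound follows from the first by convexity, since $w\ge0$.
\end{proof}

Lemma \ref{growth} applies to both $u_1$ and $u_2$, uniformly on compact subsets of $\F$. By \eqref{normal},
\begin{equation}\label{almost}
\F\text{ is locally }C^{1,1-\epsilon}\text{ for every }\epsilon\in(0,1).
\end{equation}

\begin{proof}[Proof of Proposition \ref{oblique}]
Take $i=1$ and normalise at $(a,Dw(a))$. Since $Y\subset\{y\cdot\nu^*>0\}$, the function $w$ is nondecreasing in the direction $\nu^*$. Suppose that $\nu\cdot\nu^*\le0$, and let $x_t=-t\nu^*+t^{4/3}\nu$ for small $t>0$. Then $|x_t|\approx t$ and $x_t\cdot\nu\ge t^{4/3}$. As $\F$ is $C^{1,1/2}$, we have $x_t\in X$. Lemma \ref{growth} gives
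\[
c\,t^{2+\epsilon}\le w(x_t)\le w(t^{4/3}\nu)\le Ct^{\frac43(2-\epsilon)}.
\]
For $\epsilon=\frac1{10}$ this is false as $t\to0$.
\end{proof}

\section{$C^{2,\alpha}$ estimates}\label{S5}

By continuity, $\nu\cdot\nu^*\ge c$ on $K$. After normalising at $(a,Dw(a))$, $a\in K$, we replace $w$ by $w\circ L$. Here the linear map $L$ takes $e_n^\perp$ isometrically onto $\nu^\perp$, and takes $e_n$ to the positive multiple of $\nu^*$ for which $(\det L)^2F(0)=1$. Both $L$ and $L^{-1}$ are uniformly bounded, so Lemma \ref{growth} remains valid. Now $w$ is nondecreasing in $x_n$ on $\R^n$, and in a ball of uniform radius about $0$ we have
\begin{equation}\label{data}
\begin{gathered}
X=\{x_n>\rho(x')\},\qquad|\rho(x')|\le C|x'|^{1+\alpha},\\
\partial_nw\le C|Dw|^{1+\alpha}\ \text{ on }\F,\qquad
|\det D^2w-1|\le C(|x|+|Dw|)^\alpha\ \text{ in }X.
\end{gathered}
\end{equation}
The first line comes from \eqref{almost}. The bound on $\partial_nw$ holds because $Dw(\F)\subset\partial Y$, and $\partial Y$ is $C^{1,\alpha}$ and tangent to $\{y_n=0\}$ at $0$.

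The even reflection
\[
\bar w(x)=w(x',|x_n|)=\max\{w(x',x_n),\,w(x',-x_n)\}
\]
is convex, and $\bar w\ge w\ge0$. For $\epsilon=\alpha/12$ it satisfies
\begin{equation}\label{H}
c|x|^{2+\epsilon}\le\bar w(x)\le C|x|^{2-\epsilon}\qquad\text{near }0.
\end{equation}
The upper bound is \eqref{up}. For the lower bound, let $x_n\ge0$ and apply \eqref{low} at the point $x+C|x|^{1+\alpha}e_n\in\overline X$. By \eqref{up}, this shift changes $w$ by at most $C|x|^{2+\alpha-\epsilon}=o(|x|^{2+\epsilon})$.

For small $r>0$, let $U_r=\{\bar w<r^2\}$, and let $W_r$ be the convex solution of
\[
\det D^2W_r=1\ \text{ in }U_r,\qquad W_r=r^2\ \text{ on }\partial U_r.
\]
By uniqueness $W_r$ is even in $x_n$. Hence $\partial_nW_r\ge0$ where $x_n\ge0$.

\begin{lemma}\label{compare}
If \eqref{H} holds for some $\epsilon\in[0,\alpha/12]$, then for small $r$,
\[
|\bar w-W_r|\le Cr^{2+\alpha-6\epsilon}\qquad\text{in }U_r.
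\]
\end{lemma}

\begin{proof}
By \eqref{H}, $U_r\subset B_{Cr^{1-\epsilon}}$. In the ball $B$ of twice this radius, both $|x|$ and the Lipschitz constant of $w$ are at most $R:=C_1r^{1-2\epsilon}$, where $C_1\ge1$. Put $\eta=C_2R^\alpha$ and $\delta=\eta R$. If $C_2$ is large, \eqref{data} shows that within $B$,
\[
|\rho|<\delta,\qquad\partial_nw<\delta\ \text{ on }\F,\qquad|\det D^2w-1|<\eta\ \text{ in }X.
\]
We have $\delta=o(r)$, so all points used below lie in $B$. Since $\eta r^2\le\delta R\le Cr^{2+\alpha-6\epsilon}=o(r^2)$, it suffices to prove that $|\bar w-W_r|\le6\delta R$. Let $V=W_r-r^2\le0$.

\emph{Upper bound for $\bar w$.} The function $w(x',|x_n|+\delta)$ is convex. Its Monge--Amp\`ere measure in $U_r$ is at least $(1-\eta)\,dx$, and the function is at most $r^2+\delta R$ on $\partial U_r$. By the comparison principle,
\[
0\le\bar w(x)\le w(x',|x_n|+\delta)\le(1-\eta)V(x)+r^2+\delta R\qquad\text{in }U_r.
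\]
Thus $|V|\le2r^2$ and $\bar w\le W_r+3\delta R$.

\emph{Lower bound for $\bar w$.} Let $x$ be a maximum point of
\[
\Phi(x)=(1+\eta)V(x+\delta e_n)+\delta x_n-w(x)
\]
on the compact set $Z=\{x\in\overline X:x+\delta e_n\in\overline{U_r}\}$. Note that $x_n+\delta>0$ on $Z$. Suppose that $x+\delta e_n\in U_r$. If $x\in X$, then $D^2\Phi(x)\le0$ gives $(1+\eta)^n\le\det D^2w(x)$, which is false. If $x\in\F$, then $\partial_n\Phi(x)\ge\delta-\partial_nw(x)>0$, which is impossible because $e_n$ points into $X$.

Hence $x+\delta e_n\in\partial U_r$, so $w(x)\ge r^2-\delta R$ and $\max_Z\Phi\le-r^2+2\delta R$. It follows that
\[
W_r(x+\delta e_n)\le w(x)+5\delta R\qquad\text{for all }x\in Z.
\]
Now let $z\in U_r$ with $z_n\ge0$. If $z+2\delta e_n\in U_r$, then $z+\delta e_n\in Z$, and
\[
W_r(z)\le W_r(z+2\delta e_n)\le w(z)+6\delta R.
\]
Otherwise $W_r(z)\le r^2\le w(z+2\delta e_n)\le w(z)+2\delta R$. Points with $z_n<0$ are covered by symmetry.
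\end{proof}

\begin{lemma}\label{pointwise}
There is a quadratic form $q$ with $cI\le D^2q\le CI$ and $\det D^2q=1$ such that $|w-q|\le C|x|^{2+\alpha}$ in $\overline X$.
\end{lemma}

\begin{proof}
Suppose that \eqref{H} holds with $\epsilon\in[0,\alpha/12]$. Let $r_k=2^{-k}$ for $k\ge k_0$, where $k_0$ is large and uniform. Write $U_k=U_{r_k}$, $W_k=W_{r_k}$, $H_k=D^2W_k(0)$ and $T_k=r_k^{-1}H_k^{1/2}$. By Lemma \ref{compare}, statement (III) applies to $W_k-r_k^2$. In particular,
\begin{equation}\label{round}
B_c\subset T_kU_k\subset B_C.
\end{equation}
Since $\frac14U_k\subset U_{k+1}\subset U_k$, the maps $T_{k+1}T_k^{-1}$ and their inverses are bounded. So the functions $r_k^{-2}W_k\circ T_k^{-1}$ and $r_k^{-2}W_{k+1}\circ T_k^{-1}$ are bounded in $C^4$ on a fixed ball, and both have Hessian determinant $1$. Their difference therefore solves a homogeneous linear uniformly elliptic equation with coefficients bounded in $C^2$. Lemma \ref{compare} and the Schauder estimates give
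\begin{equation}\label{step}
\big\|r_k^{-2}(W_{k+1}-W_k)\circ T_k^{-1}\big\|_{C^3(B_c)}\le Cr_k^{\alpha-6\epsilon}.
\end{equation}

First take $\epsilon=\alpha/12$. Evaluating the second derivatives in \eqref{step} at $0$, we find
\[
(1-Cr_k^{\alpha/2})H_k\le H_{k+1}\le(1+Cr_k^{\alpha/2})H_k.
\]
The matrix $H_{k_0}$ is bounded above and below by \eqref{H} and \eqref{round}. Hence $cI\le H_k\le CI$ for all $k$. Now \eqref{round} gives $B_{cr_k}\subset U_k\subset B_{Cr_k}$, so \eqref{H} holds with $\epsilon=0$.

We may therefore use \eqref{step} with $\epsilon=0$:
\[
|D^j(W_{k+1}-W_k)|\le Cr_k^{2+\alpha-j}\qquad\text{in }B_{cr_k},\quad0\le j\le3.
\]
Summing over the preceding indices gives $|D^3W_k|\le Cr_k^{\alpha-1}$ in $B_{cr_k}$. Summing over the following ones shows that the second order Taylor polynomials $q_k$ of $W_k$ at $0$ converge to a polynomial $q$, with $|q_k-q|\le Cr_k^{2+\alpha}$ in $B_{r_k}$. Thus
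\[
|\bar w-q|\le|\bar w-W_k|+|W_k-q_k|+|q_k-q|\le Cr_k^{2+\alpha}\qquad\text{in }B_{cr_k}.
\]
So $|\bar w-q|\le C|x|^{2+\alpha}$ near $0$. Here $D^2q=\lim H_k$, and $q$ is homogeneous by \eqref{H}. Finally, if $x\in\overline X$ and $x_n<0$, then $|x_n|\le C|x|^{1+\alpha}$, and hence $|\bar w-w|\le C|x||x_n|\le C|x|^{2+\alpha}$. This proves the estimate near $0$, and away from $0$ it is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We return to the original coordinates. By (I), it suffices to work near a point $x_0\in\F$. Let $K$ be a compact neighbourhood of $x_0$ in $\F$. For each $a\in K$, Lemma \ref{pointwise} provides a quadratic polynomial $q_a$ with
\begin{equation}\label{taylor}
|w-q_a|\le C|x-a|^{2+\alpha}\ \text{ in }\overline X,\qquad cI\le D^2q_a\le CI,
\end{equation}
and with $Dq_a(a)=Dw(a)$, $\det D^2q_a=F(a)$. Let $a,a'\in K$ be near $x_0$. Since $\F$ is Lipschitz, $X\cap B_{|a-a'|}(a)$ contains a ball of radius $c|a-a'|$. On this ball $|q_a-q_{a'}|\le C|a-a'|^{2+\alpha}$, and therefore
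\begin{equation}\label{along}
|D^2q_a-D^2q_{a'}|\le C|a-a'|^\alpha.
\end{equation}

Next let $x\in X$ be near $x_0$, let $a$ be a nearest point of $\F$, and put $d=|x-a|$. Then $B_d(x)\subset X$. With $\ell$ the tangent function of $q_a$ at $x$, set
\[
\hat w(z)=d^{-2}(w-\ell)(x+dz),\qquad\hat q(z)=\tfrac12z\cdot D^2q_a\,z.
\]
In $B_1$ we have
\[
|\hat w-\hat q|\le Cd^\alpha,\qquad
\det D^2\hat w=\hat F:=\frac{f(x+dz)}{g(D\ell+d\,D\hat w(z))}.
\]
For small $d$, the sub-level sets of $\hat w$ at small fixed heights are thus comparable to fixed balls about $0$. We apply (II) three times, on successively smaller such sets. The first application bounds $D\hat w$ in $C^\beta$, and hence $\hat F$ in $C^{\alpha\beta}$. The second bounds $D^2\hat w$. Since $|D\ell-Dw(a)|\le Cd$, it follows that $\|\hat F-F(a)\|_{C^\alpha}\le Cd^\alpha$. The third bounds $\hat w$ in $C^{2,\alpha}$.

Consequently, on a fixed ball, $\hat w-\hat q$ solves a linear uniformly elliptic equation with coefficients bounded in $C^\alpha$ and right-hand side $\hat F-F(a)$. The Schauder estimates give $\|\hat w-\hat q\|_{C^{2,\alpha}(B_c)}\le Cd^\alpha$. In particular,
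\begin{equation}\label{inside}
|D^2w(x)-D^2q_a|\le Cd^\alpha,\qquad[D^2w]_{C^\alpha(B_{cd}(x))}\le C.
\end{equation}

Take two such points $x,\tilde x$, with nearest points $a,\tilde a$ and distances $d\ge\tilde d$. If $|x-\tilde x|<cd$, we use the second bound in \eqref{inside}. Otherwise $d+\tilde d+|a-\tilde a|\le C|x-\tilde x|$, and we use the first bound together with \eqref{along}. In both cases $|D^2w(x)-D^2w(\tilde x)|\le C|x-\tilde x|^\alpha$.

Hence $u_1\in C^{2,\alpha}_{\rm loc}(\Omega\cap\overline{\Omega_1})$, and by symmetry $u_2\in C^{2,\alpha}_{\rm loc}(\Omega\cap\overline{\Omega_2})$. By \eqref{normal}, the normal of the $C^{1,\alpha}$ hypersurface $\F$ is then of class $C^{1,\alpha}$. So $\F$ is locally $C^{2,\alpha}$.
\end{proof}

\end{document}
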